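\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\T}{\mathbb{T}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\bmon}{\mathrm{BMO^d_{norm}}}
\newcommand{\bmom}{\mathrm{BMO_{mult}}}

\begin{document}

\title[The Blasco--Pott embedding]{A direct proof of the Blasco--Pott embedding for operator-valued dyadic BMO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Blasco and Pott that
operator-valued dyadic BMO, defined with the operator norm, is strictly contained
in the space of symbols of bounded Haar multipliers. One stopping time on the symbol
splits the multiplier into a bounded multiplication operator, a sparse operator and a
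bounded diagonal operator. No Hardy space, tensor product or duality theorem is needed.
\end{abstract}

\maketitle

\section{Introduction}

Identify the circle $\T$ with $[0,1)$, and write $\DD$ for its dyadic intervals,
$\T$ included. The Haar function of $I\in\DD$ is
$h_I=|I|^{-1/2}(\chi_{I^+}-\chi_{I^-})$. An integrable function $f$, scalar or
vector-valued, has averages $m_If=|I|^{-1}\int_If$ and Haar coefficients
$f_I=\int fh_I$. The dyadic maximal function
$M\varphi(t)=\sup_{I\ni t}m_I|\varphi|$ of a scalar function satisfies Doob's inequality
\begin{equation}\label{doob}
 \|M\varphi\|_2\le 2\|\varphi\|_2 .
\end{equation}

Scalar dyadic BMO can be described by mean oscillation or by the boundedness of a
Haar multiplier. For functions with values in $\LL(\HH)$, the bounded operators on a
separable Hilbert space $\HH$, these descriptions lead to two spaces.
The first, $\bmon(\T,\LL(\HH))$, consists of the Bochner integrable functions $B$ with
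$$
 \|B\|_{\bmon}=\sup_{I\in\DD}\big(m_I\|B-m_IB\|^2\big)^{1/2}<\infty .
$$
For the second, let $f=\sum_If_Ih_I$ be a finite Haar sum with coefficients in $\HH$, and put
\begin{equation}\label{lambda}
 \Lambda_Bf=\sum_{I\in\DD}(B-m_IB)f_Ih_I .
\end{equation}
A weak$^*$-integrable function $B$ belongs to $\bmom(\T,\LL(\HH))$ if
$\|\Lambda_Bf\|_2\le C\|f\|_2$ for all such $f$, and $\|B\|_{\bmom}$ is the least
admissible $C$.

Our purpose is to give a simpler proof of the strict inclusion
\begin{equation}\label{incl}
 \bmon(\T,\LL(\HH))\subsetneq\bmom(\T,\LL(\HH))\qquad(\dim\HH=\infty),
\end{equation}
due to Blasco and Pott \cite[Theorem 2.6]{BP}. It is the one inclusion in their scale of
BMO spaces that is not an easy consequence of the definitions. The difficulty is as
follows. One has $\Lambda_B=\pi_B+(\pi_{B^*})^*$, where $\pi_Bf=\sum_IB_I(m_If)h_I$ is the
paraproduct, but Mei \cite{Me} showed that $\|\pi_B\|$ admits no dimension-free bound
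even in terms of $\|B\|_\infty$. So the two summands cannot be estimated separately.

The proof in \cite{BP} has three steps. The form $\langle\Lambda_Bf,g\rangle$ is written as
the pairing of $B$ with a martingale taking values in the trace class. The maximal
function of this martingale is estimated in $L^1$. Then Bourgain's vector-valued
$H^1$--BMO inequality \cite[Theorem 12]{Bou} is applied. The later proofs known to us keep
this scheme, including the appeal to Bourgain's theorem: see Hong, Liu and Mei \cite{HLM}
and Wei and Zhang \cite{WZ} for noncommutative $L^p$ spaces, and Hyt\"onen \cite{Hy} for UMD spaces.

We replace the three steps by a pointwise formula for $\Lambda_Bf$, namely \eqref{key}
below, whose terms can be estimated at once. Besides the orthogonality of the Haar
system, we use only Lebesgue's differentiation theorem and \eqref{doob}, which the
earlier proofs also need. Neither the John--Nirenberg lemma nor the boundedness of scalar
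paraproducts is assumed.

The ingredients have scalar precedents. The stopping time is the classical one by which
Garnett and Jones \cite{GJ} write a dyadic BMO function as a bounded function plus
a combination of indicators; for Banach-valued decompositions of this kind see
\cite{HH}. Lemma \ref{sparse} is the usual estimate for sparse operators, as in
\cite{CMP}. Closest to \eqref{key} is an identity of Fragkiadaki and Holmes Fay
\cite[Section 2.3]{FH}. They start from a scalar sparse operator and express it as
$\pi_b+\pi_b^*$ plus a martingale transform, for a special symbol $b$. Our observation is
that, read in the opposite direction and combined with the stopping time, such an
identity applies to every symbol in $\bmon$ and proves the inclusion.

Section 2 contains the whole proof of \eqref{incl}. In Section 3 we note that the
same formula gives Hyt\"onen's extension on the circle.

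\section{The strict inclusion}

A family $\Ss\subseteq\DD$ is called \emph{sparse} if there are pairwise disjoint
measurable sets $E_Q\subseteq Q$, $Q\in\Ss$, with $|E_Q|\ge|Q|/2$.

\begin{lemma}\label{sparse}
If $\Ss$ is sparse and $0\le\varphi\in L^2(\T)$, then
$\|\sum_{Q\in\Ss}\chi_Q\,m_Q\varphi\|_2\le8\|\varphi\|_2$.
\end{lemma}

\begin{proof}
The integral of this sum against $\psi\ge0$ is, by \eqref{doob},
$$
 \sum_{Q\in\Ss}|Q|\,m_Q\varphi\;m_Q\psi
 \le2\sum_{Q\in\Ss}\int_{E_Q}M\varphi\,M\psi
 \le8\|\varphi\|_2\|\psi\|_2 .\qedhere
$$
\end{proof}

\begin{lemma}\label{stop}
Let $\|B\|_{\bmon}\le1$. There are a sparse family $\Ss$, a function
$Z:\T\to\LL(\HH)$ with $\|Z\|_\infty\le2$, and operators $C_Q$ $(Q\in\Ss)$ and $D_I$
$(I\in\DD)$ with $\|C_Q\|\le4$ and $\|D_I\|\le2$, such that for every $I\in\DD$
\begin{equation}\label{dec}
 B-m_IB=Z+\sum_{Q\in\Ss,\ Q\subsetneq I}\chi_QC_Q+D_I\qquad\text{a.e. on }I .
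\end{equation}
The sum is finite at almost every point.
\end{lemma}

\begin{proof}
Define the \emph{successors} of $R\in\DD$ to be the maximal dyadic intervals
$Q\subseteq R$ with $m_Q\|B-m_RB\|>2$. They are disjoint, so their total length is at most
$\frac12\int_R\|B-m_RB\|\le|R|/2$. Let $\Ss$ consist of $\T$, its successors, their
successors, and so on. For $R\in\Ss$, let $E_R$ be $R$ with its successors removed.
These sets show that $\Ss$ is sparse. They cover almost all of $\T$, because the $n$th
generation has total length at most $2^{-n}$.

Let $I'$ denote the smallest member of $\Ss$ containing $I\in\DD$. Since $I$ lies in no
successor of $I'$,
\begin{equation}\label{good}
 m_I\|B-m_{I'}B\|\le2 .
\end{equation}
Put $C_\T=0$ and, for $I\in\DD$, $R\in\Ss$ and each successor $Q$ of $R$,
$$
 D_I=m_{I'}B-m_IB,\qquad Z=B-m_RB\ \text{ on }E_R,\qquad C_Q=m_QB-m_RB .
$$
All three bounds come from \eqref{good}. For $D_I$ this is immediate. For $Z$, let $I$
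shrink to a point of $E_R$; then eventually $I'=R$, and Lebesgue's theorem applies to
$\|B-m_RB\|$. For $C_Q$, the dyadic parent $P$ of $Q$ has $P'=R$, so
$\|C_Q\|\le2m_P\|B-m_RB\|\le4$.

Finally, let $t\in I\cap E_R$. The members of $\Ss$ containing $t$ form a finite chain of
successors from $\T$ down to $R$, and those strictly inside $I$ are the ones that come after
$I'$. Hence the sum in \eqref{dec} telescopes at $t$ to $m_RB-m_{I'}B$. Adding $Z(t)$ and $D_I$
gives $B(t)-m_IB$.
\end{proof}

\begin{theorem}\label{main}
For every $\HH$ and every $B\in\bmon(\T,\LL(\HH))$,
$$
 \|B\|_{\bmom}\le36\,\|B\|_{\bmon}.
$$
If $\dim\HH=\infty$, then $\bmon(\T,\LL(\HH))\subsetneq\bmom(\T,\LL(\HH))$.
\end{theorem}

\begin{proof}
We may assume that $\|B\|_{\bmon}\le1$. Let $f=\sum_If_Ih_I$ be a finite Haar sum.
Substitute \eqref{dec} into \eqref{lambda}. Since $\sum_{I\supsetneq Q}f_Ih_I=m_Qf$ on $Q$, we get
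\begin{equation}\label{key}
 \Lambda_Bf=Zf+\sum_{Q\in\Ss}\chi_Q\,C_Q(m_Qf)+\sum_{I\in\DD}(D_If_I)h_I .
\end{equation}
The first term has $L^2$ norm at most $2\|f\|_2$, and so does the third, by orthogonality.
The second is bounded pointwise by $4\sum_{Q\in\Ss}\chi_Q\,m_Q\varphi$, where
$\varphi(t)=\|f(t)\|$. By Lemma \ref{sparse} its norm is at most $32\|f\|_2$. This
proves the inequality.

For strictness we use a diagonal symbol, as in \cite{BP}, but we write it down explicitly. Let
$I_n=[2^{-n},2^{1-n})$ for $n\ge1$, and let $r_k=\sum_{|J|=2^{-k}}|J|^{1/2}h_J$ be the
Rademacher functions. Enumerate as $\varepsilon^1,\varepsilon^2,\dots$ the sequences of
signs that are eventually $+1$. For an orthonormal basis $(e_j)$ of $\HH$, define
$$
 B(t)e_j=b_j(t)e_j,\qquad
 b_j=\frac1{\sqrt n}\sum_{k=n+1}^{2n}\varepsilon^j_k\,r_k\quad\text{on }I_n .
$$
On $I_n$ the function $B$ takes finitely many values and has mean zero. Moreover
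$\|B(t)\|=\sup_j|b_j(t)|=\sqrt n$ there, because every pattern of $n$ signs occurs. Thus $B$ is
Bochner integrable, and testing on $I_n$ shows that $\|B\|_{\bmon}=\infty$.

On the other hand, $\sum_J|(b_j)_J|^2\chi_J/|J|=1$ a.e., so
$$
 \int_I|b_j-m_Ib_j|^2=\sum_{J\subseteq I}|(b_j)_J|^2\le|I|\qquad(I\in\DD).
$$
The scalar case of the inequality just proved gives $\|\Lambda_{b_j}\|\le36$ for all $j$.
Therefore $\Lambda_B=\bigoplus_j\Lambda_{b_j}$ is bounded, and $B\in\bmom(\T,\LL(\HH))$.
\end{proof}

\section{Extension to UMD spaces}

The Hilbert space structure was used only for the last term of \eqref{key}, and there
it can be replaced by an average over signs, a device also used in \cite{Hy}. For finitely
supported $\sigma\in\{-1,0,1\}^\DD$, let $T_\sigma f=\sum_I\sigma_If_Ih_I$. Given a Banach
space $X$ and $1<p<\infty$, let $u_p(X)$ be the supremum of the norms of the $T_\sigma$ on
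$L^p(\T,X)$. It is finite when $X$ is a UMD space. We recover the
result of \cite{Hy} on the circle, with a less precise dependence on $p$.

\begin{corollary}
Let $X,Y$ be UMD spaces, $1<p<\infty$, $p'=p/(p-1)$, and $B\in\bmon(\T,\LL(X,Y))$.
For every $X$-valued finite Haar sum $f$,
$$
 \|\Lambda_Bf\|_p\le(2+8pp')\big(1+u_p(X)u_p(Y)\big)\|B\|_{\bmon}\|f\|_p .
$$
\end{corollary}

\begin{proof}
Assume that $\|B\|_{\bmon}\le1$. Lemma \ref{stop} and \eqref{key} hold with the same proofs.
Let $Af$ be the sum of the first two terms in \eqref{key}. With H\"older's inequality and
Doob's bound $\|M\varphi\|_p\le p'\|\varphi\|_p$, the proof of Lemma \ref{sparse} gives the
constant $2pp'$ in $L^p$. Hence $\|Af\|_p\le(2+8pp')\|f\|_p$.

For $x\in X$, the $I$th Haar coefficient of $\Lambda_B(xh_I)$ is $m_I(B-m_IB)x=0$.
So \eqref{key} forces $D_Ix=-(A(xh_I))_I$. Take independent random signs $\sigma_I$
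where $f_I\ne0$, and $\sigma_I=0$ elsewhere. Then \eqref{key} becomes
$\Lambda_Bf=Af-\mathbb{E}\,T_\sigma AT_\sigma f$, and the estimate follows.
\end{proof}

\end{document}
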